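\documentclass[twoside,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmq}{Remark}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\boB}{\mathcal{B}}
\newcommand{\boA}{\mathcal{A}}
\newcommand{\boT}{\mathcal{T}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Decay of correlations for nonuniformly expanding maps,
without towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Gou\"ezel's theorem on the
polynomial, stretched exponential and exponential mixing of
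nonuniformly expanding maps. Averaging over the expansion rate in the
definition of hyperbolic times produces an explicit partition of unity,
and the decay of correlations follows from a scalar renewal inequality.
No Markov partition, tower or coupling is needed, and there is no
logarithmic loss in the polynomial case.
\end{abstract}

\section{Results}

\subsection{Correlations and the time needed to expand}

A map which expands only on average may mix slowly, because some orbits
wait for a long time before they see any expansion. Alves, Luzzatto and
Pinheiro \cite{ALP} showed that polynomial tails for this waiting time
give polynomial decay of correlations. Gou\"ezel \cite{G} extended this
to stretched exponential and exponential tails, and proved that it is
enough to control the \emph{first} time at which expansion is seen. This
article gives a simpler proof of his theorem.

Throughout, $M$ is a compact Riemannian manifold, $m$ is its normalized
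volume, and $S$ is a closed set with $\partial M\subset S$ and $m(S)=0$.
The map $T:M\to M$ is a $C^2$ local diffeomorphism outside $S$. We assume
that there are $C,\beta>0$ such that both $\Phi=\log\norm{DT^{-1}}$ and
$\Phi=\log|\det DT|$ satisfy
\begin{equation}\label{nondeg}
|\Phi(x)-\Phi(y)|\leq C\,\frac{\dist(x,y)}{\dist(x,S)^\beta}
\quad\text{whenever }\dist(x,y)<\dist(x,S)/2.
\end{equation}
(If $S$ is empty, read $\dist(x,S)=1$.) For $\delta\in(0,1]$, the
truncated distance $\dist_\delta(x,S)$ equals $\dist(x,S)$ when this is
less than $\delta$, and $1$ otherwise.

Fix $\lambda>0$ and a function $\delta:(0,\infty)\to(0,1]$. Given a
finite family $\epsilon=(\epsilon_i)$ of positive numbers, call $n\geq1$
\emph{good} for $x$ if, for every $i$,
\begin{equation*}
\frac1n\sum_{k=0}^{n-1}\log\norm{DT(T^kx)^{-1}}^{-1}\geq\frac\lambda2,
\qquad
\frac1n\sum_{k=0}^{n-1}-\log\dist_{\delta(\epsilon_i)}(T^kx,S)
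\leq2\epsilon_i .
\end{equation*}
In the notation of \cite{G}, $h^1_\epsilon(x)$ is the first time from
which all times are good, and $h^2_\epsilon(x)$ is the first good time.
A single parameter will be enough for us, namely
\[
\epsilon^0=\frac{\lambda}{24K},\qquad\text{where }K=\max(1,\beta).
\]

We keep the terminology of \cite{G}. An iterate $T^q$ is
\emph{topologically transitive} on $\Lambda=\bigcap_n T^n(M)$ if, whenever
$U$ and $V$ are nonempty open subsets of $\Lambda$, one of the sets
$T^{-qn}U\cap V$ contains a nonempty open set. A positive sequence $u_n$
has \emph{polynomial decay} if $u_k/u_n$ is bounded for $n/2\leq k\leq n$.
A point is in the \emph{basin} of a probability $\mu$ if its orbit
equidistributes towards $\mu$. Finally,
\[
\Cor(f,g\circ T^n)=\int f\cdot g\circ T^n\dd\mu-\int f\dd\mu\int g\dd\mu .
\]

\begin{thm}\label{main}
Suppose that every iterate of $T$ is topologically transitive on
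$\Lambda$, and that $m\{h^2_{\epsilon^0}>n\}=O(u_n)$, where either
\begin{enumerate}
\item $u_n$ is summable and has polynomial decay, or
\item $u_n=e^{-cn^\eta}$ with $c>0$ and $\eta\in(0,1]$.
\end{enumerate}
Then $T$ has an absolutely continuous invariant probability $\mu$, and
every $\sigma$-finite absolutely continuous invariant measure is a
multiple of it. The measure $\mu$ is mixing and its basin has full
Lebesgue measure. For $f$ H\"older and $g$ bounded and measurable,
\[
\Cor(f,g\circ T^n)=
\begin{cases}
O\bigl(\sum_{p\geq n}u_p\bigr)&\text{in the first case,}\\
O\bigl(e^{-c'n^\eta}\bigr)\text{ for some }c'>0&\text{in the second case.}
\end{cases}
\]
If $\eta<1$, any $c'\in(0,c)$ is allowed.
\end{thm}

Since $h^2_{\epsilon^0}=h^2_{(\epsilon^0,\epsilon^0,\epsilon^0)}$, this
contains the main result of \cite{G} (Theorem 1.3 there), in which $u_p$
is replaced by $(\log p)u_p$ in the summability assumption and in the
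polynomial bound. Since $h^2_{\epsilon^0}\leq h^1_{(\epsilon^0,\epsilon^0)}$,
it also contains \cite[Theorem 1.1]{G}. The remaining standing
assumptions of \cite{G} will not be needed.

\begin{rmq}
For the Alves-Viana map \cite{V} and its $C^3$-small perturbations, the
assumptions hold with $\eta=1/2$ by \cite{AA} and \cite{AV}, as explained
in \cite[\S1.2]{G}. We thus recover Gou\"ezel's bound
$O(e^{-c'\sqrt n})$ for these maps.
\end{rmq}

\subsection{Earlier proofs}

The proofs we know have two stages. The first one is the construction of
an induced Markov map. In \cite{G}, its domains are chosen inductively,
with forbidden zones around them, and the core of the proof is a
combinatorial estimate on the points that are often forbidden. Local
constructions of this kind are given in \cite{ADL} and \cite{AL}. Pinheiro
\cite{P} avoids forbidden zones by building nested sets. He obtains a
Markov map whose inducing time is bounded by the first hyperbolic time
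along the multiples of a fixed integer, so that a tail estimate without
logarithmic loss is already present in his work. The second stage is to
obtain an aperiodic tower and to estimate its rate of mixing, by coupling
(\cite{Y}, \cite[\S4]{G}, \cite{KKM}) or by operator renewal theory
(\cite{S}, \cite{G2}).

Our argument needs neither stage. Apart from elementary Riemannian
geometry, it uses only the theorems of Arzel\`a-Ascoli, Dunford-Pettis
and Birkhoff, and the convergence of reverse martingales. On the other
hand, it does not produce a Young tower, which is useful for other
purposes.

\subsection{Strategy of proof}

We merge expansion and recurrence to $S$ into one function $a$, and call
$n$ an $s$-hyperbolic time if $\sum_{i<n}(a(T^ix)-s)$ reaches a record at
time $n$. One would like to stop each orbit at its first such time after a
given time $N$. For fixed $s$, this cuts a smooth density along irregular
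boundaries, and Markov constructions are designed to repair this.

We choose $s$ uniformly in an interval instead. The probability that $j$
and $j+l$ are consecutive hyperbolic times is then the length of an
interval whose endpoints are minima and maxima of Birkhoff
\emph{averages}. Seen from time $j+l$, it is therefore Lipschitz with
constant $O(1/l)$. This gives a decomposition of the density at time $N$
into pieces, the $k$-th of which becomes H\"older after $k$ more iterates,
with a norm that is summable in $k$ uniformly in $N$
(Section~\ref{sec_partition}). A qualitative mixing argument shows that
each piece converges as $N\to\infty$. Comparing it with its limit gives a
renewal inequality with small coefficients, from which all the rates
follow (Section~\ref{sec_transfer}).

Several ingredients are borrowed, although we prove them all. Hyperbolic
times come from \cite{A} and \cite{ABV}. Their description as records
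underlies the Pliss lemma, and their concatenation properties are studied
abstractly in \cite{P2}. Lemmas \ref{branches} and \ref{fill} adapt
arguments of \cite{ABV}, and \eqref{bounded} is the analogue of
\cite[Lemma 2.7]{G}. Lemma \ref{gaps} uses the decomposition according to
the last hyperbolic time, as in \cite[\S3.3]{G}. The passage from exactness
to $L^1$ convergence is due to Lin \cite{L}, and splitting a transfer
operator according to a stopping time is the starting point of \cite{S}.
Averaging over a threshold is a familiar way to smooth a cutoff, but we
have not seen it applied to hyperbolic times.

\section{Hyperbolic times}

From now on the assumptions of Theorem \ref{main} are in force. The letter
$C$ denotes constants which do not depend on the points, balls or times
involved.

Let $M_n=\{x: T^ix\notin S\text{ for }0\leq i<n\}$. This is an open set of
full measure on which $T^n$ is a local diffeomorphism. In particular,
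preimages of null sets are null. The transfer operator $\boL$, given by
\[
\boL^nF(y)=\sum_{x\in M_n,\ T^nx=y}\frac{F(x)}{|\det DT^n(x)|},
\]
is a positive contraction of $L^1(m)$. It preserves integrals and satisfies
$\boL^n(F\cdot g\circ T^n)=g\,\boL^nF$.

Put $\delta=\delta(\epsilon^0)$, $\xi(x)=\min(1,\dist(x,S)/\delta)$ and
$\sigma=e^{-\lambda/12}$. Define a function $a$ on $M\setminus S$, and its
averages $a_{i,k}$ on $M_k$ for $0\leq i<k$, by
\begin{equation}\label{def_a}
\norm{DT(x)^{-1}}=\sigma^{a(x)}\xi(x)^K,
\qquad
a_{i,k}=\frac1{k-i}\sum_{l=i}^{k-1}a\circ T^l .
\end{equation}
Since $\xi\geq\dist_\delta(\cdot,S)$, at a time $n$ which is good for
$\epsilon^0$ we have
$a_{0,n}\geq\frac{12}\lambda(\frac\lambda2-2K\epsilon^0)=5$. Hence, if we set
\[
h(x)=\inf\{n\geq1: x\in M_n,\ a_{0,n}(x)\geq5\},\quad
v_n=m\{h\geq n\},\quad b_n=\sum_{k\geq n}v_k,
\]
then $v_n=O(u_{n-1})=O(u_n)$, and $b_n\to0$.

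We say that $n\geq0$ is an \emph{$s$-hyperbolic time} for $x$ if $x\in M_n$
and $a_{i,n}(x)\geq s$ for all $0\leq i<n$. Equivalently, the sequence
$k\mapsto\sum_{l<k}(a(T^lx)-s)$ is at least as large at $n$ as at all
earlier times. The time $0$ is always $s$-hyperbolic. If $j$ is
$s$-hyperbolic for $x$, the description by records shows that:
\begin{enumerate}
\item[(R1)] for $i\leq j$, the time $j-i$ is $s$-hyperbolic for $T^ix$;
\item[(R2)] a time $n\geq j$ is $s$-hyperbolic for $x$ if and only if $n-j$
is $s$-hyperbolic for $T^jx$;
\item[(R3)] the next $s$-hyperbolic time for $x$ is the first $n>j$ with
$a_{j,n}(x)\geq s$. For $s\leq5$, it is at most $j+h(T^jx)$.
\end{enumerate}
Let $H_n$ be the set of points for which $n$ is $2$-hyperbolic. We will
later take $s\in[3,4]$, which leaves a margin on both sides.

\subsection{Inverse branches at hyperbolic times}

The open set $V_n=\{x\in M_n: a_{i,n}(x)>1\text{ for all }i<n\}$ contains
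$H_n$. An \emph{$n$-branch} on an open ball $B$ is a continuous map
$\psi:B\to V_n$ with $T^n\circ\psi={\rm id}$, whose image meets $H_n$. It
is a diffeomorphism onto an open set, and we write $J_\psi=|\det D\psi|$.
The set where two $n$-branches on $B$ agree is open and closed. Hence
\emph{distinct $n$-branches on $B$ have disjoint images}.

\begin{lem}\label{branches}
There is $r\in(0,1)$ such that, for every ball $B$ of radius $r$ and every
$n\geq1$, the images of the $n$-branches on $B$ cover $H_n\cap T^{-n}B$.
Each of these branches satisfies, for $0\leq i<k\leq n$:
\begin{enumerate}
\item $\Lip(T^i\circ\psi)\leq\sigma^{n-i}$;
\item $\Lip(a_{i,k}\circ\psi)\leq C\sigma^{n-k}/(k-i)$, and $a_{i,k}$
oscillates by at most $1/2$ on $\psi B$;
\item $C^{-1}m(\psi B)\leq J_\psi\leq Cm(\psi B)$ and
$\Lip(J_\psi)\leq Cm(\psi B)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{nondeg}, the functions $a$, $\log\xi$ and $\log|\det DT|$ are
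locally Lipschitz on $M\setminus S$, with pointwise Lipschitz constant at
most $C_0\xi^{-K}$ for some $C_0$. Let $x_t$ be a path in $V_n$ such that
$T^nx_t$ has unit speed. By \eqref{def_a}, for $i<n$ the speed of $T^ix_t$
is at most
\[
\prod_{l=i}^{n-1}\norm{DT(T^lx_t)^{-1}}\leq\sigma^{n-i}\xi(T^ix_t)^K .
\]
So each of the three functions, evaluated at $T^ix_t$, is
$C_0\sigma^{n-i}$-Lipschitz in $t$. Summing, with $C_1=C_0/(1-\sigma)$,
we get
\begin{equation}\label{path}
\Lip_t\bigl(a_{i,k}(x_t)\bigr)\leq\frac{C_1\sigma^{n-k}}{k-i},
\qquad
\Lip_t\bigl(\log|\det DT^n(x_t)|\bigr)\leq C_1 .
\end{equation}

Choose $r\leq1/(4C_1)$ so small that balls of radius $r$ disjoint from
$\partial M$ are strongly convex. Let $x\in H_n\cap T^{-n}B$, and lift
through $T^n:V_n\to M$, starting at $x$, a path of length at most $2r$
issuing from $T^nx$. As long as it is defined, the lift stays in
\[
\{x':\ \xi(T^ix')\geq\xi(T^ix)/2\text{ and }a_{i,n}(x')\geq3/2
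\text{ for all }i<n\},
\]
which is a compact subset of $V_n$. Hence the whole path lifts. In
particular $B\subset T^nV_n$, so $B$ avoids $\partial M$ and is convex. The
geodesics from $T^nx$ to the points of $B$ depend continuously on their
endpoint, and so do their lifts. The endpoints of these lifts define an
$n$-branch whose image contains $x$.

For any $n$-branch, apply the above bounds along the geodesics of $B$. This
gives the first two assertions, and $\Lip(\log J_\psi)\leq C_1$. The third
follows, since $\int_BJ_\psi\dd m=m(\psi B)$ and $m(B)$ is bounded below.
\end{proof}

On such a ball, $\boL^n1_{H_n}\leq\sum_\psi J_\psi\leq
C\sum_\psi m(\psi B)\leq C$. Therefore
\begin{equation}\label{bounded}
\int_{H_n}F\circ T^n\dd m\leq C\int F\dd m
\qquad\text{for all }F\geq0\text{ and }n\geq0 .
\end{equation}

\subsection{Gaps between hyperbolic times}

\begin{lem}\label{gaps}
For $i,N\geq0$, the set of points with no $4$-hyperbolic time in $[i,i+N]$
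has measure at most $Cb_N$.
\end{lem}

\begin{proof}
Let $j<i$ be the last $4$-hyperbolic time before $i$ of such a point $x$.
Then $x\in H_j$, and $h(T^jx)>i+N-j$ by (R3). By \eqref{bounded}, the
measure is at most $C\sum_{j<i}v_{i+N-j}\leq Cb_N$.
\end{proof}

\section{The auxiliary partition of unity}\label{sec_partition}

Fix $\alpha\in(0,1)$, and equip the space $C^\alpha$ of $\alpha$-H\"older
functions with the norm
\[
\norm f=\sup|f|+\sup_{0<\dist(y,y')<r}
\frac{|f(y)-f(y')|}{\dist(y,y')^\alpha}.
\]
This section is devoted to the following statement, which does not use
transitivity.

\begin{thm}\label{partition}
There are functions $w_{N,k}:M\to[0,1]$ for $N\geq0$, $k\geq1$, and
numbers $t_k\geq0$ with $\sum_{k\geq n}t_k\leq Cb_n$, such that:
\begin{enumerate}
\item $\sum_{k\geq1}w_{N,k}=1$ almost everywhere.
\item $m\{w_{i+N,k}\neq w_{N,k}\circ T^i\}\leq Cb_N$ for all $i\geq0$.
\item If $\norm f\leq1$ and $0\leq q\leq N$, the function
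$G=\boL^{N+k}(w_{N,k}\cdot f\circ T^q)$ satisfies $|G|\leq t_k$ and
\[
|G(y)-G(y')|\leq t_k\bigl(d+\sigma^{\alpha(N-q)}d^\alpha\bigr)
\quad\text{whenever }d=\dist(y,y')<r .
\]
In particular, $\norm G\leq3t_k$ and $\int w_{N,k}\dd m\leq t_k$.
\end{enumerate}
\end{thm}

\subsection{Definition of the weights}

Choose $s$ uniformly in $[3,4]$. We define $w_{N,k}(x)$ as the probability
that the first $s$-hyperbolic time for $x$ strictly after $N$ is $N+k$.

For $j<n$, let $p_{j,n}(x)$ be the probability that $j$ and $n$ are
consecutive $s$-hyperbolic times for $x$. Then
\begin{equation}\label{w_sum}
w_{N,k}=\sum_{j=0}^Np_{j,N+k}.
\end{equation}
The function $p_{j,n}$ vanishes outside $H_n$. By (R3), it is given on
$M_n$ by
\begin{equation}\label{formula}
p_{j,n}=\Bigl(\min\bigl\{4,\ a_{j,n},\ \min_{i<j}a_{i,j}\bigr\}
-\max\bigl\{3,\ \max_{j<i<n}a_{j,i}\bigr\}\Bigr)^+,
\end{equation}
where empty minima and maxima are omitted. From (R2) and (R3) we also get
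\begin{equation}\label{mass}
p_{j,j+l}\leq1_{H_j}\cdot p_{0,l}\circ T^j,
\qquad
\sum_{l\geq k}p_{0,l}\leq1_{\{h\geq k\}} .
\end{equation}

\subsection{Contribution of one gap}

The next lemma is the main point of the article.

\begin{lem}\label{key}
Let $n=j+l$ with $j\geq0$ and $l\geq1$, and let $B$ be a ball of radius
$r$. For an $n$-branch $\psi$ on $B$, put
$\phi_\psi=J_\psi\cdot p_{j,n}\circ\psi$. Then
\[
\sum_\psi\bigl(\sup\phi_\psi+\Lip(\phi_\psi)\bigr)
\leq C\Bigl(\int p_{0,l}\dd m+\frac{v_l}l\Bigr).
\]
\end{lem}

\begin{proof}
Write $p=p_{j,n}$. We apply Lemma \ref{branches} to the averages appearing
in \eqref{formula}. For $i<j$, it gives
$\Lip(a_{i,j}\circ\psi)\leq C\sigma^l\leq C/l$. For $j<i\leq n$, since
$l\leq(n-i+1)(i-j)$, it gives
\[
\Lip(a_{j,i}\circ\psi)\leq\frac{C\sigma^{n-i}}{i-j}
\leq\frac{C(n-i+1)\sigma^{n-i}}l\leq\frac Cl .
\]
Minima and maxima preserve a common Lipschitz bound, so
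$\Lip(p\circ\psi)\leq C/l$. In particular
$\sup_{\psi B}p\leq\inf_{\psi B}p+C/l$. With the bounds on $J_\psi$, this
yields
\begin{equation}\label{one_branch}
\sup\phi_\psi+\Lip(\phi_\psi)
\leq Cm(\psi B)\Bigl(\inf_{\psi B}p+\frac1l\Bigr)
\leq C\int_{\psi B}\Bigl(p+\frac1l\Bigr)\dd m .
\end{equation}

Only the branches on whose image $p$ is positive somewhere contribute. At a
point where $p>0$, we have $a_{i,j}\geq3$ for $i<j$ and $a_{j,i}\leq4$ for
$j<i<n$. These averages oscillate by at most $1/2$ on $\psi B$, so
\[
\psi B\subset H_j\cap T^{-j}\{h\geq l\}.
\]
By \eqref{bounded} this set has measure at most $Cv_l$. By \eqref{mass} and
\eqref{bounded}, $\int p\dd m\leq C\int p_{0,l}\dd m$. As the images
$\psi B$ are disjoint, summing \eqref{one_branch} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{partition}}

By Lemma \ref{gaps}, almost every point has a $4$-hyperbolic time after
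$N$. Such a time is $s$-hyperbolic for all $s\in[3,4]$, which proves the
first assertion.

Suppose that $x$ has a $4$-hyperbolic time $j\in[i,i+N]$, and let $s\leq4$
and $n\geq j$. By (R1) and (R2), $n$ is $s$-hyperbolic for $x$ if and only
if $n-i$ is $s$-hyperbolic for $T^ix$, since both mean that $n-j$ is
$s$-hyperbolic for $T^jx$. Hence $w_{i+N,k}(x)=w_{N,k}(T^ix)$, and the
second assertion follows from Lemma \ref{gaps}.

For the third, let $n=N+k$ and $j\leq N$. On the ball $B(y,r)$,
\[
\boL^n(p_{j,n}\cdot f\circ T^q)
=\sum_\psi\phi_\psi\cdot f\circ T^q\circ\psi .
\]
Each function $f\circ T^q\circ\psi$ is bounded by $1$, and its values at $y$
and $y'$ differ by at most $\sigma^{\alpha(N-q)}d^\alpha$. Apply Lemma
\ref{key} and sum over $j$, noting that $l=n-j\geq k$. By \eqref{w_sum} and
\eqref{mass}, the third assertion holds with
\[
t_k=C\Bigl(v_k+\sum_{l\geq k}\frac{v_l}l\Bigr).
\]
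Finally $\sum_{k\geq n}\sum_{l\geq k}v_l/l\leq\sum_{l\geq n}v_l$ for
$n\geq1$, so $\sum_{k\geq n}t_k\leq Cb_n$. \qed

\section{Iterates of the transfer operator}\label{sec_transfer}

\subsection{The invariant measure}

We first prove convergence without a rate. This is the only place where
transitivity is used.

\begin{thm}\label{exact}
There is an invariant probability $\mu=\rho\,m$ such that
$\boL^nF\to\rho\int F\dd m$ in $L^1(m)$ for every $F\in L^1(m)$. It is
mixing, its basin has full Lebesgue measure, and every $\sigma$-finite
absolutely continuous invariant measure is a multiple of it.
\end{thm}

Fix a finite cover $\boB$ of $M$ by balls of radius $r$.

\begin{lem}\label{fill}
Let $A_n$ be measurable sets such that
$m\{x: T^nx\in A_n\text{ for all large }n\}>0$. Then some $B\in\boB$ is
contained in $\Lambda$ and satisfies $\liminf m(B\setminus A_n)=0$.
\end{lem}

\begin{proof}
Take a compact set $X$ of positive measure with $T^nX\subset A_n$ for large
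$n$. By Lemma \ref{gaps}, if $N$ is large enough, every interval $[i,i+N]$
contains an $n$ with $m(X\cap H_n)\geq m(X)/(2N+2)$. So there are
$B\in\boB$ and $\kappa>0$ such that $m(X\cap H_n\cap T^{-n}B)\geq\kappa$ for
infinitely many $n$. We consider only these $n$.

Let $X_n$ be the union of those images of $n$-branches on $B$ which meet
$X$. Then $m(X_n)\geq\kappa$ and $B=T^nX_n$. Since the sets $T^nM$
decrease, $B\subset\Lambda$. For large $n$ the sets $\psi(B\setminus A_n)$
are disjoint from $X$, so the lower bound on $J_\psi$ gives
\[
\kappa\,m(B\setminus A_n)\leq Cm(X_n\setminus X).
\]
The right side tends to $0$, because $X_n$ lies within distance
$2r\sigma^n$ of the compact set $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
\emph{Existence.} Lemma \ref{gaps} on the interval $[n-N,n]$ and
\eqref{bounded} give
\[
m(T^{-n}A)\leq Cb_N+C\sum_{i=0}^Nm(T^{-i}A)
\]
for $n\geq N$, and this is trivial for $n<N$. Taking $N$ large and then
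$m(A)$ small, we see that the functions $\boL^n1$ are uniformly integrable.
By the Dunford-Pettis theorem, their Ces\`aro averages have a weak limit
point $\rho$ in $L^1$. It is a probability density with $\boL\rho=\rho$.
Put $\mu=\rho\,m$.

\emph{Every iterate $T^q$ is ergodic for $m$.} Let $A=T^{-q}A$ have positive
measure. Apply Lemma \ref{fill} to the sets $A_n=T^{-i}A$, where
$0\leq i<q$ and $q$ divides $n+i$. As there are finitely many such sets, we
get a ball $B\subset\Lambda$ contained, modulo a null set, in one
$T^{-i}A$. Then $U=T^i(B\cap M_i)$ is a nonempty open subset of $M$, which
is contained in $\Lambda$ and, modulo a null set, in $A$. If $M\setminus A$
had positive measure, it would contain a similar set $V$. All the sets
$T^{-qn}U\cap V$ would then be null. This contradicts transitivity, since a
subset of $V$ which is open in $\Lambda$ is open in $M$.

\emph{Exactness.} Let $\boA$ be the Lebesgue $\sigma$-algebra and
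$\boT=\bigcap_nT^{-n}\boA$. Let $Z$ be the union of the $\mu$-null balls of
$\boB$, and let $\kappa>0$ be the least $\mu$-measure of the other balls of
$\boB$. The set of points visiting $Z$ infinitely often is invariant and
$\mu$-null, hence $m$-null by ergodicity.

Take $A\in\boT$ with $m(A)>0$, and write $A=T^{-n}A_n$. Lemma \ref{fill}
applies to the sets $A_n\setminus Z$. The resulting ball $B$ is not
contained in $Z$, and $\liminf\mu(B\setminus A_n)=0$. As $\mu(A)=\mu(A_n)$
for all $n$, we get $\mu(A)\geq\mu(B)\geq\kappa$. Thus $m$ and $\mu$ have
the same null sets in $\boT$, and $\boT$ is finite modulo these sets. The
map $T^{-1}$ acts injectively on this finite algebra, since it preserves
$\mu$. So some power $T^{-q}$ acts as the identity. By ergodicity of $T^q$,
the algebra $\boT$ is trivial for $m$.

\emph{Conclusion.} If $\int F\dd m=0$, the reverse martingale theorem gives
\[
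\norm{\boL^nF}_1=\int F\cdot(\operatorname{sign}\boL^nF)\circ T^n\dd m
\leq\norm{E_m(F\mid T^{-n}\boA)}_1\to0 .
\]
For general $F$, apply this to $F-\rho\int F\dd m$. Taking $F=1_A\rho$ shows
that $\mu$ is mixing. Its basin is invariant and has full $\mu$-measure by
Birkhoff's theorem, so it has full $m$-measure by ergodicity. Finally, let
$\phi=\boL\phi$ be the density of a $\sigma$-finite invariant measure. For
every integrable $F$ with $0\leq F\leq\phi$, we have
$\phi\geq\boL^nF\to\rho\int F\dd m$. As $\phi$ is finite almost everywhere,
it must be integrable, and then $\phi=\lim\boL^n\phi=\rho\int\phi\dd m$.
\end{proof}

\subsection{A renewal inequality}

Define
\[
\Delta_nF=\boL^nF-\rho\int F\dd m,\qquad
e_n=\sup_{\norm f\leq1}\norm{\Delta_nf}_1 .
\]
We have $\Delta_{n+i}=\Delta_n\boL^i=\boL^i\Delta_n$, and $\Delta_n$ has
norm at most $2$ on $L^1$. So $e_n$ is nonincreasing and $e_n\leq2$. The
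unit ball of $C^\alpha$ is compact in $L^1$, so Theorem \ref{exact} gives
$e_n\to0$.

Set $Q_{N,k}F=\boL^{N+k}(w_{N,k}F)$ and
\[
\gamma_{N,k}=\sup_{N'\geq N}\ \sup_{\norm f\leq1}
\norm{Q_{N,k}f-Q_{N',k}f}.
\]

\begin{lem}\label{cauchy}
We have $\gamma_{N,k}\leq6t_k$, and $\gamma_{N,k}\to0$ as $N\to\infty$ for
each $k$.
\end{lem}

\begin{proof}
The bound comes from the third assertion of Theorem \ref{partition}. Let
$G=Q_{N,k}f-Q_{N',k}f$. All the limits below are uniform in $N'\geq N$ and
$\norm f\leq1$. With $L=\lfloor N/2\rfloor$, the second assertion of Theorem
\ref{partition} gives
\[
\norm{Q_{N,k}f-Q_{L,k}\boL^{N-L}f}_1
\leq\norm{(w_{N,k}-w_{L,k}\circ T^{N-L})f}_1\leq Cb_L ,
\]
and the same holds with $N'$ in place of $N$. As $Q_{L,k}$ is a contraction
of $L^1$, we get $\norm G_1\leq Cb_L+2e_{N-L}\to0$. The functions $G$ are
equicontinuous, so $\sup|G|\to0$. Finally, for $0<d=\dist(y,y')<r$,
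\[
\frac{|G(y)-G(y')|}{d^\alpha}\leq
2\min\bigl\{t_k(d^{1-\alpha}+\sigma^{\alpha N}),\ d^{-\alpha}\sup|G|\bigr\}.
\]
Using the first bound for small $d$ and the second one otherwise, we obtain
$\norm G\to0$.
\end{proof}

\begin{lem}\label{renewal}
For all $N,n\geq0$,
\begin{equation}\label{ineq}
e_{N+n}\leq\sum_{k=1}^n\gamma_{N,k}\,e_{n-k}+Cb_n .
\end{equation}
Moreover, if $\norm f\leq1$ and $|g|\leq1$,
\begin{equation}\label{cor}
|\Cor(f,g\circ T^n)|\leq3\sum_{k=1}^nt_k\,e_{n-k}+Cb_n .
\end{equation}
\end{lem}

\begin{proof}
Let $|F|\leq1$, and write $F=\sum_kw_{N,k}F$. The terms with $k>n$ have
total $L^1$ norm at most $\sum_{k>n}t_k\leq Cb_n$. Hence
\begin{equation}\label{split}
\Bigl\|\Delta_{N+n}F-\sum_{k=1}^n\Delta_{n-k}Q_{N,k}F\Bigr\|_1\leq Cb_n .
\end{equation}
Take $F=f$ with $\norm f\leq1$, and subtract the same relation for
$N'\geq N$. This bounds $\norm{\Delta_{N+n}f-\Delta_{N'+n}f}_1$ by the right
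side of \eqref{ineq}. Letting $N'\to\infty$ proves \eqref{ineq}.

Now take $F=f\circ T^N$. Theorem \ref{partition} with $q=N$ gives
$\norm{Q_{N,k}F}\leq3t_k$, so \eqref{split} bounds $\norm{\Delta_{N+n}F}_1$
by the right side of \eqref{cor}. When $N\to\infty$, the function
$\Delta_{N+n}F=\Delta_n(f\boL^N1)$ tends to $\Delta_n(f\rho)$ in $L^1$. Since
$\Cor(f,g\circ T^n)=\int g\,\Delta_n(f\rho)\dd m$, this proves \eqref{cor}.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions on $\mu$ are in Theorem \ref{exact}. For the rates, choose
$\alpha\in(0,1)$ with $f\in C^\alpha$, and normalize so that $\norm f\leq1$
and $|g|\leq1$.

\emph{First case.} Let $U_n=\sum_{p\geq n}u_p$, so that $b_n\leq CU_n$. From
$u_p\leq Cu_{2p}$ we get $U_n\leq CU_{2n}$, hence $U_n\leq DU_{4n}$ for some
constant $D$. By Lemma \ref{cauchy} and dominated convergence, we can fix
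$N\geq1$ with $\sum_k\gamma_{N,k}\leq1/(2D)$. Apply \eqref{ineq} with $2n$ in
place of $n$, and split the sum at $k=n$. For $n\geq N$, this gives
\[
e_{4n}\leq e_{N+2n}\leq\frac{e_n}{2D}+Cb_n,
\qquad\text{whence}\qquad
\frac{e_{4n}}{U_{4n}}\leq\frac12\,\frac{e_n}{U_n}+C .
\]
So $e_n/U_n$ is bounded along $n=4^iN$. Since $e_n$ and $U_n$ are
nonincreasing and $U_n\leq DU_{4n}$, it is bounded for all $n$. Splitting
the sum in \eqref{cor} at $k=n/2$, we conclude that
\[
|\Cor(f,g\circ T^n)|\leq Ce_{\lfloor n/2\rfloor}+Cb_{\lfloor n/2\rfloor}
=O(U_n).
\]

\emph{Second case.} Let $\omega_n=e^{c'n^\eta}$ with $0<c'<c$. Then
$\omega_n\leq\omega_k\omega_{n-k}$, the sequence $\omega_nb_n$ is bounded,
and $\sum_k\omega_kt_k<\infty$. By Lemma \ref{cauchy} and dominated
convergence, we can fix $N$ with $\sum_k\omega_k\gamma_{N,k}\leq1/4$. If
$\eta<1$, then $\omega_{N+n}\leq2\omega_n$ for large $n$. If $\eta=1$, we
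obtain this inequality by decreasing $c'$ with $N$ fixed, which preserves
the previous properties. For large $n$, \eqref{ineq} now gives
\[
\omega_{N+n}e_{N+n}\leq\frac12\max_{i<n}\omega_ie_i+C .
\]
By induction, $\omega_ne_n$ is bounded. Multiplying \eqref{cor} by
$\omega_n$, we get
\[
\omega_n|\Cor(f,g\circ T^n)|
\leq3\sum_{k=1}^n(\omega_kt_k)(\omega_{n-k}e_{n-k})+C\omega_nb_n=O(1).
\qedhere
\]
\end{proof}

\begin{thebibliography}{KKM19}

\bibitem[Alv00]{A} J.~F. Alves. SRB measures for non-hyperbolic systems with
multidimensional expansion. \emph{Ann. Sci. \'Ecole Norm. Sup.} 33 (2000),
1--32.

\bibitem[AA03]{AA} J.~F. Alves and V.~Ara\'ujo. Random perturbations of
nonuniformly expanding maps. \emph{Ast\'erisque} 286 (2003), 25--62.

\bibitem[ABV00]{ABV} J.~F. Alves, C.~Bonatti and M.~Viana. SRB measures for
partially hyperbolic systems whose central direction is mostly expanding.
\emph{Invent. Math.} 140 (2000), 351--398.

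\bibitem[ADL13]{ADL} J.~F. Alves, C.~L. Dias and S.~Luzzatto. Geometry of
expanding absolutely continuous invariant measures and the liftability
problem. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013).
arXiv:0910.2547.

\bibitem[AL15]{AL} J.~F. Alves and X.~Li. Gibbs-Markov-Young structures with
(stretched) exponential tail for partially hyperbolic attractors.
\emph{Adv. Math.} 279 (2015). arXiv:1301.7287.

\bibitem[ALP05]{ALP} J.~F. Alves, S.~Luzzatto and V.~Pinheiro. Markov
structures and decay of correlations for non-uniformly expanding dynamical
systems. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005),
817--839.

\bibitem[AV02]{AV} J.~F. Alves and M.~Viana. Statistical stability for
robust classes of maps with non-uniform expansion. \emph{Ergodic Theory
Dynam. Systems} 22 (2002), 1--32.

\bibitem[Gou04]{G2} S.~Gou\"ezel. Sharp polynomial estimates for the decay
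of correlations. \emph{Israel J. Math.} 139 (2004), 29--65.

\bibitem[Gou06]{G} S.~Gou\"ezel. Decay of correlations for nonuniformly
expanding systems. \emph{Bull. Soc. Math. France} 134 (2006), 1--31.
arXiv:math/0401184.

\bibitem[KKM19]{KKM} A.~Korepanov, Z.~Kosloff and I.~Melbourne. Explicit
coupling argument for nonuniformly hyperbolic transformations.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 149 (2019). arXiv:1602.03795.

\bibitem[Lin71]{L} M.~Lin. Mixing for Markov operators.
\emph{Z. Wahrsch. Verw. Gebiete} 19 (1971), 231--242.

\bibitem[Pin11]{P} V.~Pinheiro. Expanding measures. \emph{Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 889--939. arXiv:0811.2545.

\bibitem[Pin18]{P2} V.~Pinheiro. Lift and synchronization.
arXiv:1808.03375.

\bibitem[Sar02]{S} O.~Sarig. Subexponential decay of correlations.
\emph{Invent. Math.} 150 (2002), 629--653.

\bibitem[Via97]{V} M.~Viana. Multidimensional nonhyperbolic attractors.
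\emph{Publ. Math. IH\'ES} 85 (1997), 63--96.

\bibitem[You99]{Y} L.-S. Young. Recurrence times and rates of mixing.
\emph{Israel J. Math.} 110 (1999), 153--188.

\end{thebibliography}

\end{document}
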